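\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\sgn}{\mathrm{sign}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Cyclicity of monodromic tangential singularities]{The Cyclicity of Monodromic Tangential Singularities: A Superlinear Lower Bound and a Quadratic Upper Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many limit cycles can be born from a $(2k,2k)$-monodromic tangential singularity of a planar Filippov system. When the second Lyapunov coefficient does not vanish, Novaes and Silva obtained $k$ of them through simultaneous pseudo-Hopf bifurcations. We show that the same family of perturbations yields at least $\frac52k\log_2k-6k$ hyperbolic crossing limit cycles, and more than $k$ for every $k\ge2$, with no hypothesis on the Lyapunov coefficients. In the opposite direction, if the second Lyapunov coefficient does not vanish, then no smooth perturbation yields more than $(3k^2-1)/2$ crossing limit cycles. For $k=2$ our estimates meet, and the cyclicity is exactly five. For $k\geq3$ the exact value remains open.
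\end{abstract}

\maketitle

\section{Introduction}

The {\it cyclicity} of a monodromic singularity is the largest number of limit cycles that small perturbations can extract from it. In Filippov systems \cite{Filippov}, such a singularity may be formed by two tangencies with the switching line, even though neither vector field vanishes. Coll, Gasull, and Prohens \cite{CGP} computed the first Lyapunov coefficients when both tangencies are folds, and Novaes and Silva \cite{NS21} gave a recursive formula for tangencies of any even multiplicity.

Lyapunov coefficients only detect cycles that appear while the singularity is kept. Separating the two tangencies creates one more cycle. This is the pseudo-Hopf bifurcation, which goes back to \cite{Filippov} and was extended to many other configurations by Arakaki, Novaes, and Santana \cite{ANS}. In \cite{NS25}, Novaes and Silva split a pair of tangencies of multiplicity $2k$ into simpler ones and obtained $k$ cycles. To our knowledge, this is the best general lower bound for these singularities, and no upper bound under arbitrary smooth perturbations was available for $k\ge2$.

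The closest results concern global problems. Christopher and Lloyd \cite{CL} multiplied limit cycles by composing repeatedly with a quadratic map and perturbing the new centers. Han and Romanovski \cite{HR} used this idea for Li\'enard systems. Ascoli and Novaes \cite{AN} adapted it to piecewise Hamiltonian systems of degree $n$ and obtained the growth rate $\frac12n\log_2n$ for the number of crossing limit cycles.

Here we prove that the cyclicity of a $(2k,2k)$-monodromic tangential singularity grows faster than linearly in $k$, and we bound it from above. The lower bound follows the recursive scheme of \cite{CL,AN}. Its new ingredient is a quartic substitution that creates more cycles than two quadratic ones, and it also raises the constant of \cite{AN} from $1/2$ to $5/4$. The upper bound comes from the intersection form of a Milnor fiber. Sections \ref{sec:mts}--\ref{sec:ph} fix the setting, and the results are stated in Section \ref{sec:main}.

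\subsection{Monodromic tangential singularities}\label{sec:mts}
Let $Z^\pm=(X^\pm,Y^\pm)$ be $C^\infty$ vector fields near the origin of $\R^2$, and let
\begin{equation}\label{Z}
Z(x,y)=\begin{cases}Z^+(x,y),&y>0,\\ Z^-(x,y),&y<0,\end{cases}
\end{equation}
be the associated Filippov system, with switching line $\Sigma=\{y=0\}$. The origin is a {\it $(2k,2k)$-monodromic tangential singularity} if $X^+(0,0)X^-(0,0)<0$ and the slopes $\omega^\pm=Y^\pm/X^\pm$ satisfy
\[
\omega^\pm(x,0)=\mp c^\pm x^{2k-1}+O(x^{2k}),\qquad c^\pm>0.
\]
This restates conditions C1--C3 of \cite{NS25}. Let $\varphi^\pm$ be the half-return maps of $Z^\pm$ on $\Sigma$, and let $\delta=\sgn\, X^+(0,0)$. The {\it Lyapunov coefficients} $V_i$ are the Taylor coefficients of $\delta(\varphi^+-\varphi^-)$ at $0$.

A periodic orbit is {\it crossing} if $Y^+Y^->0$ wherever it meets $\Sigma$. We denote by $\Cyc(Z)$ the supremum of the integers $L$ with the following property: there are systems $Z_j$, with $Z_j^\pm\to Z^\pm$ in the $C^\infty$ topology near the origin, having $L$ crossing limit cycles that shrink to the origin as $j\to\infty$. Cycles that contain sliding segments are not counted.

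\subsection{Height functions and the second Lyapunov coefficient}\label{sec:h}
As in \cite{NS21}, let $\mu^\pm(x)$ be the ordinate at which the orbit of $Z^\pm$ through $(x,0)$ meets the $y$-axis. We call $h^\pm=\pm2k\mu^\pm/c^\pm$ the {\it height functions}. They are defined in the same way, with the same constants $c^\pm$, for systems close to $Z$. The variational equation of $dy/dx=\omega^\pm$ gives
\begin{equation}\label{hprime}
(h^\pm)'(x)=\mp\frac{2k}{c^\pm}\,\omega^\pm(x,0)\,e^\pm(x),\qquad h^\pm(0)=0,
\end{equation}
where $e^\pm$ is smooth and positive and $e^\pm(0)=1$. For $Z$ itself,
\[
h^\pm(x)=x^{2k}+\beta^\pm x^{2k+1}+O(x^{2k+2})
\]
for some $\beta^\pm\in\R$. From $h^\pm\circ\varphi^\pm=h^\pm$ we get $\varphi^\pm(x)=-x-\beta^\pm x^2/k+O(x^3)$, so
\begin{equation}\label{V2}
V_2=\delta(\beta^--\beta^+)/k.
\end{equation}

A {\it well} of a $C^1$ function $F$ is a pair $s<t$ such that
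\[
F(s)=F(t)>F(x)\ \text{ for } s<x<t,\qquad F'(s)<0<F'(t).
\]
A {\it chord} of a pair of functions $(F,E)$ is a well $(s,t)$ of $F$ such that
\[
E(s)=E(t),\qquad F'(s)E'(t)\neq F'(t)E'(s).
\]
If $\widetilde F$ is $C^1$-close to $F$, then every solution of $\widetilde F(s)=\widetilde F(t)$ close to a well of $F$ is a well of $\widetilde F$. In particular, wells come in families $(s,\sigma(s))$, and chords are the simple zeros of $E(\sigma(s))-E(s)$. Chords persist under $C^1$-small perturbations of $(F,E)$. They do not change if $F$ is replaced by $aF+c$ with $a>0$, or if $E$ is replaced by $aE+bF+c$ with $a\ne0$.

The following lemma is proved in Appendix A.

\begin{lemma}\label{lem:wells}
Near the origin, for $Z$ and for every system close enough to it, the following statements hold.
\begin{enumerate}
\item[(a)] The crossing periodic orbits correspond bijectively to the common wells $(s,t)$ of $h^+$ and $h^-$. Such an orbit meets $\Sigma$ exactly at $(s,0)$ and $(t,0)$.
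\item[(b)] The orbit is hyperbolic if and only if $(s,t)$ is a chord of $(h^+,h^--h^+)$.
\item[(c)] Distinct orbits give nested or disjoint intervals $[s,t]$, with no common endpoint.
\end{enumerate}
\end{lemma}

\subsection{The pseudo-Hopf bifurcation}\label{sec:ph}
Given polynomials $P^\pm$ and $b\in\R$, consider
\begin{equation}\label{Zb}
\widetilde Z_b(x,y)=\begin{cases}\widetilde Z^+(x-b,y),&y>0,\\ \widetilde Z^-(x,y),&y<0,\end{cases}
\qquad \widetilde Z^\pm=\big(X^\pm,\;Y^\pm+X^\pm P^\pm(x)\big).
\end{equation}
The main theorem of \cite{NS25} assumes $V_2\ne0$. It provides arbitrarily small polynomials $P^\pm$ of degree $2k-2$ such that, for small $b$ with $\sgn\, b=-\sgn(\delta V_2)$, the system $\widetilde Z_b$ has $k$ small hyperbolic limit cycles. Each of them comes from its own pseudo-Hopf bifurcation, so they lie side by side.

No more than $k$ cycles can lie side by side. Indeed, $k+1$ disjoint wells would force $2k+1$ critical points of $h^+$ near $0$, whereas Rolle's theorem allows only $2k-1$. Any improvement must therefore use nested cycles.

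\subsection{Main results}\label{sec:main}
Define $N(1)=N(2)=0$, $N(3)=1$ and, for $p\ge1$ and $r\in\{0,1,2,3\}$,
\begin{equation}\label{rec}
N(4p+r)=4N(p)+10p-\theta_r,\qquad(\theta_0,\theta_1,\theta_2,\theta_3)=(7,5,5,2).
\end{equation}
The norm of a polynomial is the norm of its vector of coefficients.

\begin{mtheorem}\label{thmA}
Assume that the system \eqref{Z} has a $(2k,2k)$-monodromic tangential singularity at the origin. Put $n=2k+1$ if $V_2\neq0$, and $n=2k$ otherwise. For every $\lambda>0$ and every neighborhood $U$ of the origin, there are polynomials $P^\pm$, of degree at most $2k-2$ and norm less than $\lambda$, such that $\widetilde Z_b$ has at least $N(n)$ hyperbolic crossing limit cycles in $U$ for all $b$ close to $0$. Moreover,
\begin{equation}\label{growth}
N(2k+1)\ge N(2k)\ge\tfrac52\,k\log_2k-6k,\qquad\text{and}\qquad N(2k)>k\ \text{ for } k\ge2.
\end{equation}
\end{mtheorem}

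\begin{mtheorem}\label{thmB}
Assume that the system \eqref{Z} has a $(2k,2k)$-monodromic tangential singularity at the origin with $V_2\ne0$. Then
\[
N(2k+1)\le\Cyc(Z)\le\frac{3k^2-1}{2}.
\]
In particular, $\Cyc(Z)=1$ for $k=1$ and $\Cyc(Z)=5$ for $k=2$.
\end{mtheorem}

The first values are as follows.
\[
\begin{array}{l|cccccccc}
k\ \ (\text{the bound of \cite{NS25}})&1&2&3&4&5&6&7&8\\ \hline
N(2k)&0&3&5&13&15&27&29&45\\
N(2k+1)&1&5&8&15&18&29&32&47\\
\lfloor(3k^2-1)/2\rfloor&1&5&13&23&37&53&73&95
\end{array}
\]

\begin{remark}
These theorems do not determine the cyclicity for $k\ge3$. When $V_2\neq0$, its order of growth lies between $k\log k$ and $k^2$. We expect the lower order to be the true one, but we have not proved any subquadratic upper bound.
\end{remark}

Let $\widehat{\mathcal H}_c(n)$ be the supremum of the number of crossing limit cycles of piecewise polynomial Hamiltonian systems of degree at most $n$ separated by a line. The proof of Theorem \ref{thmA} also improves \cite[Theorem B]{AN} by a factor of $5/2$.

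\begin{corollary}\label{cor}
For every $n\ge1$, $\widehat{\mathcal H}_c(n)\ge N(n+1)$. Hence $\liminf_{n\to\infty}\widehat{\mathcal H}_c(n)/(n\log_2n)\ge5/4$.
\end{corollary}

\begin{example}
Consider
\[
Z^+_\e=(1,\,-4x^3+4\e^2x),\qquad Z^-_\e=(-1,\,-4x^3-80x^4+4\e^2x+30\e^2x^2+51\e^4).
\]
For $\e=0$, the origin is a $(4,4)$-monodromic tangential singularity with $V_2=8$. For $\e>0$,
\[
h^+(\e t)=\e^4\big((t^2-1)^2-1\big),\qquad (h^--h^+)(\e t)=\e^5\,t(8t^2-17)(2t^2+3).
\]
In the variable $t$, this pair has the five chords
\[
\Big(\tfrac{\sqrt{15}-1}4,\tfrac{\sqrt{15}+1}4\Big),\quad\Big(\tfrac{\sqrt3-1}2,\tfrac{\sqrt3+1}2\Big),\quad\text{their mirror images, and}\quad\Big(-\sqrt{\tfrac{17}8},\sqrt{\tfrac{17}8}\Big).
\]
For small $\e$ they give two nests of two limit cycles each, enclosed by a fifth cycle.
\end{example}

\begin{example}
In Theorem \ref{thmB}, it is not enough to assume that some Lyapunov coefficient is nonzero. The system $Z^+=(1,-6x^5)$, $Z^-=(-1,-6x^5-9x^8)$ has $k=3$ and $V_4=1/3$. Let $u=x^3-3\e^2x+3\e^3$ with $\e>0$, and perturb the system to $(1,-(u^2)')$, $(-1,-(u^2+u^3)')$. The function $u$ has a positive local minimum at $x=\e$, so all its wells near $\e$ are common wells of $h^\pm$. Choose any $L$ of them. Add to $h^-$ a small polynomial that vanishes doubly at their left endpoints and simply at their right endpoints. The $L$ wells become chords, so $\Cyc(Z)=\infty$.
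\end{example}

\section{Proof of Theorem \ref{thmA}}

In Sections \ref{sec:quartic} and \ref{sec:FE} we construct pairs of polynomials with $N(n)$ chords. In Section \ref{sec:P} we show that the family \eqref{Zb} contains rescaled copies of these pairs. The proof is completed in Section \ref{sec:pfA}.

\subsection{Chords of a quartic}\label{sec:quartic}
Let $H(t)=(t^2-1)^2$. In the next lemma, all the free parameters are spent on the wells around $t=\pm1$. The remaining $\lfloor(m+1)/4\rfloor$ chords require no further parameters, and they are the source of the constant $5/2$ in \eqref{growth}.

\begin{lemma}\label{lem:quartic}
For every odd $m\ge3$, there is a polynomial $M$ of degree at most $m$ such that $(H,M)$ has at least $m-1+\lfloor(m+1)/4\rfloor$ chords.
\end{lemma}

\begin{proof}
Take distinct small numbers $v_1,\dots,v_{(m-1)/2}>0$ and put
\[
Q(v)=v\prod_i(v^2-v_i^2),\qquad M(t)=Q\big(t+\sqrt{2-t^2}\big)+Q\big(t-\sqrt{2-t^2}\big).
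\]
Odd powers of the square root cancel, so $M$ is a real polynomial of degree at most $m$. It is odd because $Q$ is odd.

For $0<s<1$ and $t=\sqrt{2-s^2}$, the pair $(s,t)$ is a well of $H$, and
\[
M(t)-M(s)=Q(t+s)+Q(t-s)-Q(s+t)-Q(s-t)=2Q(t-s).
\]
The map $s\mapsto t-s$ is a diffeomorphism from $(0,1)$ onto $(0,\sqrt2)$. Thus each $v_i$ gives a chord $(s,t)$, and $(-t,-s)$ is a chord as well. This accounts for $m-1$ chords.

For $t>\sqrt2$, the pair $(-t,t)$ is a well of $H$, and
\[
M(t)-M(-t)=4\,\mathrm{Re}\,Q\big(t+i\sqrt{t^2-2}\big).
\]
The argument $\vartheta$ of $t+i\sqrt{t^2-2}$ maps $(\sqrt2,\infty)$ diffeomorphically onto $(0,\pi/4)$. If all the $v_i$ are zero, the expression above is a positive function times $\cos m\vartheta$. It then has a simple zero at $\vartheta=(2j-1)\pi/(2m)$ for $1\le j\le\lfloor(m+1)/4\rfloor$. These zeros persist when the $v_i$ are small.
\end{proof}

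\subsection{Construction of polynomial pairs}\label{sec:FE}

\begin{proposition}\label{prop:FE}
For every $n\ge2$, there are a monic polynomial $F$ of degree $2\lfloor n/2\rfloor$ and a polynomial $E$ of degree at most $n$ such that $(F,E)$ has at least $N(n)$ chords.
\end{proposition}

\begin{proof}
For $n=2$ there is nothing to prove, and for $n=3$ we take $(t^2,t^3-t)$. Let $n=4p+r$ with $p\geq1$ and $0\le r\le3$, and assume the statement for smaller values of $n$.

Let $m$ be the largest odd integer not exceeding $n+4p-4$. For $r=0,1,2,3$, it equals $8p-5$, $8p-3$, $8p-3$, $8p-1$, respectively. Lemma \ref{lem:quartic} thus gives a polynomial $M$ and $10p-\theta_r$ chords of $(H,M)$. Fix $u_0\in(0,1)$ smaller than the value of $H$ at the endpoints of each of these chords.

We first choose polynomials $F_1(u)$ and $E_1(u)$ with the following properties:
\begin{enumerate}
\item[(i)] $F_1$ has degree $p$ and positive leading coefficient, $\deg E_1\le p$, and $F_1'$, $E_1'$ are coprime;
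\item[(ii)] $(F_1,E_1)$ has $N(p)$ chords inside $(0,u_0)$;
\item[(iii)] if $u\ge u_0$, then $F_1'(u)>0$ and $F_1(u)>F_1(v)$ for all $v\in[0,u)$.
\end{enumerate}
For $p=1$, take $F_1=E_1=u$. For $p\ge2$, start with the pair given by induction. To obtain (i), add a small positive multiple of $u^p$ to $F_1$ and then a suitable small multiple of $u$ to $E_1$. Translate $u$ so that the chords lie in $u>0$. Now (ii) and (iii) hold with some large number in place of $u_0$, and we rescale $u$.

The polynomials $A=F_1'\circ H$ and $C=E_1'\circ H$ are coprime, and $\deg C\le\deg A=4p-4$. Hence we can write
\begin{equation}\label{bezout}
M=AD-CB,\qquad \deg B<4p-4,
\end{equation}
with $B=0$ if $p=1$. Since $D=(M+CB)/A$, we have $\deg D\le\max\{m-4p+4,\,4p-5\}\le n$. Define
\[
F_\e=F_1\circ H+\e B,\qquad E_\e=E_1\circ H+\e D.
\]

The polynomial $H$ maps four disjoint intervals diffeomorphically onto $(0,1)$. By (ii), the pair $(F_1\circ H,E_1\circ H)$ has $4N(p)$ chords on which $H<u_0$. They persist for small $\e$.

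Now let $(s_0,t_0)$ be one of the chosen chords of $(H,M)$. Since $H\geq0$ and $H(s_0)>u_0$, property (iii) shows that it is a well of $F_1\circ H$ and that $A(s_0)>0$. Let $(s,\sigma_\e(s))$ be the nearby wells of $F_\e$. Then $H\circ\sigma_0=H$, and therefore $A\circ\sigma_0=A$ and $C\circ\sigma_0=C$. Expanding $F_\e\circ\sigma_\e=F_\e$ in $\e$ gives
\[
H\circ\sigma_\e-H=-\e\,\frac{B\circ\sigma_0-B}{A}+O(\e^2).
\]
Together with \eqref{bezout}, this yields
\[
E_\e\circ\sigma_\e-E_\e=\e\Big(D\circ\sigma_0-D-\frac CA\,(B\circ\sigma_0-B)\Big)+O(\e^2)=\e\,\frac{M\circ\sigma_0-M}{A}+O(\e^2),
\]
where the remainder is analytic in $(s,\e)$. The coefficient of $\e$ has a simple zero at $s_0$. So $(F_\e,E_\e)$ has a chord near $(s_0,t_0)$ for small $\e\ne0$.

In total, $(F_\e,E_\e)$ has $4N(p)+10p-\theta_r=N(n)$ distinct chords. Here $\deg E_\e\le n$, and $F_\e$ has degree $4p$ and positive leading coefficient. If $r\ge2$, add a small positive multiple of $t^{4p+2}$ to $F_\e$. Finally, divide $F_\e$ by its leading coefficient.
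\end{proof}

The function $M\circ\sigma_0-M$ is a zero-dimensional Abelian integral in the sense of Gavrilov and Movasati \cite{GM}.

\subsection{Construction of $P^+$ and $P^-$}\label{sec:P}
The next lemma shows that $P^\pm$ controls all the terms of $h^\pm$ of degrees $1,\dots,2k-1$.

\begin{lemma}\label{lem:P}
For $a$ near $0\in\R^{2k-1}$, there are polynomials $P_a^\pm$ of degree at most $2k-2$, depending smoothly on $a$ and with $P^\pm_0=0$, such that the height function of $\widetilde Z^\pm$ is a positive multiple of
\[
h_a^\pm(x)=\sum_{j=1}^{2k-1}a_jx^j+x^{2k}+x^{2k+1}\rho^\pm(x,a),
\]
where $\rho^\pm$ is smooth and $\rho^\pm(0,0)=\beta^\pm$.
\end{lemma}

\begin{proof}
We omit the superscript. The slope of the perturbed field is $\omega+P$. By \eqref{hprime}, its height function $h_P$ satisfies
\[
h_P'(x)=\mathrm{const}\cdot\big(\omega(x,0)+P(x)\big)\,e_P(x),
\]
where the constant is nonzero, $e_P(x)$ is smooth in $(x,P)$, and $e_P(0)=1$. The coefficient $\ell(P)$ of $x^{2k}$ in $h_P$ is close to $1$ for small $P$. Let $a(P)$ be the vector of coefficients of $x,\dots,x^{2k-1}$ in $h_P/\ell(P)$. Then $a(0)=0$. Since $\omega(x,0)=O(x^{2k-1})$, the differential of $a$ at $0$ sends $P$ to the corresponding coefficients of $\mathrm{const}\cdot\int_0^xP\,e_0$. This linear map is triangular with nonzero diagonal. The inverse function theorem and Taylor's formula give the result.
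\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{sec:pfA}
Take $(F,E)$ from Proposition \ref{prop:FE}. After subtracting constants, and subtracting a multiple of $F$ from $E$, we can write
\[
F=t^{2k}+\sum_{j=1}^{2k-1}f_jt^j,\qquad E=\gamma\,t^{2k+1}+\sum_{j=1}^{2k-1}g_jt^j.
\]
If $V_2=0$, then $n=2k$ and $\gamma=0$. If $V_2\ne0$, a small perturbation makes $\gamma\ne0$, and by \eqref{V2} we can then rescale $E$ so that $\gamma=\beta^--\beta^+$. In both cases $\gamma=\beta^--\beta^+$.

For small $\e>0$, let $P^\pm=P^\pm_{a^\pm}$, where
\[
a_j^+=\e^{2k-j}f_j,\qquad a_j^-=\e^{2k-j}(f_j+\e g_j).
\]
Then $P^\pm\to0$ as $\e\to0$. The functions $G^\pm(t)=\e^{-2k}h^\pm_{a^\pm}(\e t)$ satisfy $G^\pm\to F$ and
\[
\frac{G^--G^+}{\e}=\sum_{j=1}^{2k-1}g_jt^j+t^{2k+1}\big(\rho^-(\e t,a^-)-\rho^+(\e t,a^+)\big)\longrightarrow E,
\]
in the $C^1$ topology on compact intervals. So, for small $\e$, the pair $(G^+,G^--G^+)$ has $N(n)$ chords close to those of $(F,E)$. They are also wells of $G^-$, because $G^-\to F$.

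By Lemma \ref{lem:wells}, $\widetilde Z_0$ has $N(n)$ hyperbolic crossing limit cycles, all within distance $O(\e)$ of the origin. Fix $\e$ so small that they lie in $U$ and that $P^\pm$ have norm less than $\lambda$. Being hyperbolic, the cycles persist for small $b$. The inequalities \eqref{growth} are checked in Appendix B.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Proposition \ref{prop:FE} with $n+1$ in place of $n$. The fields $(1,-F')$ and $(-1,-F'-\e E')$ are Hamiltonian of degree at most $n$. Their orbits are the graphs $y=c-F(x)$ and $y=c+F(x)+\e E(x)$. For small $\e\ne0$, each chord of $(F,E)$ is a common well of $F$ and $F+\e E$, and it gives a hyperbolic crossing limit cycle as in Lemma \ref{lem:wells}. The asymptotic bound follows from \eqref{Nn} in Appendix B.
\end{proof}

\section{Proof of Theorem \ref{thmB}}

The lower bound is contained in Theorem \ref{thmA}. For the upper bound, we view the cycles as double points of the plane curve $x\mapsto(h^+,h^--h^+)$. In Section \ref{sec:nodal} we replace this curve by a nodal deformation of $(t^{2k},t^{2k+1})$. In Section \ref{sec:clean} we find many discs bounded by it. In Section \ref{sec:pfB} the nodes and the discs give spheres in a Milnor fiber, whose signature limits their number. The spheres are those of the real morsification method of A'Campo \cite{ACampo} and Gusein-Zade \cite{GZ}. The idea of bounding real ovals by the signature of a double cover is due to Arnold \cite{Arnold}.

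We use two classical facts. Let $a,b\geq2$ be coprime, let $\Phi_0=z^2-y^a+x^b$, and let $\mathcal B\subset\C^3$ be a closed ball centered at the origin.
\begin{enumerate}
\item[(M1)] If $\Phi$ is holomorphic and close enough to $\Phi_0$ on a fixed neighborhood of $\mathcal B$, and $S=\{\Phi=0\}\cap\mathcal B$ is nonsingular, then $S$ is diffeomorphic, as an oriented manifold, to the Milnor fiber of $\Phi_0$ (see \cite[Part I]{AGV}).
\item[(M2)] The largest dimension of a negative definite subspace for the intersection form of this fiber is the number of integer pairs $(i,l)$ with $0<i<a$, $0<l<b$, and $\frac12<\frac ia+\frac lb<\frac32$ (see \cite{Brieskorn,Steenbrink}).
\end{enumerate}
Take $(a,b)=(2k,2k+1)$. For $1\le i\le k-1$, exactly $k-i$ values of $l$ satisfy $i/a+l/b\le1/2$, and for $i\ge k$ there are none. By symmetry, the dimension in (M2) is
\begin{equation}\label{index}
2k(2k-1)-k(k-1)=3k^2-k.
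\end{equation}

From now on, we assume that $V_2\neq0$ and that there are systems $Z_j\to Z$ with $L>(3k^2-1)/2$ crossing periodic orbits shrinking to the origin. We will reach a contradiction.

\subsection{Reduction to a nodal curve}\label{sec:nodal}

\begin{lemma}\label{lem:nodal}
There are real polynomial maps $\gamma=(F,E)\colon\C\to\C^2$, of degree at most $4L-1$ and with coefficients arbitrarily close to those of $(t^{2k},t^{2k+1})$, with the following properties:
\begin{enumerate}
\item[(i)] $\gamma$ is an immersion whose only multiple points are transversal double points (nodes), and $F'$ has simple zeros;
\item[(ii)] there are $L$ real intervals $[s_i,t_i]$, arbitrarily close to $0$, pairwise nested or disjoint and with distinct endpoints, such that $\gamma(s_i)=\gamma(t_i)$ and $F'(s_i)<0<F'(t_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:wells}, the height functions $h_j^\pm$ of $Z_j$ have $L$ common wells. Let $F_j$ and $E_j$ be the polynomials of degree at most $4L-1$ that match the values and first derivatives of $h_j^+$ and $h_j^--h_j^+$ at the $2L$ endpoints. Then $(F_j,E_j)$ satisfies (ii).

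The functions $h_j^\pm$ converge to $h^\pm$ in $C^{4L-1}$, and the endpoints tend to $0$. By Newton's interpolation formula, $F_j$ and $E_j$ converge to the Taylor polynomials of order $4L-1$ of $h^+$ and $h^--h^+$. Since $4L-1\ge2k+1$, these begin with $t^{2k}$ and $c\,t^{2k+1}$, where $c=\beta^--\beta^+\ne0$ by \eqref{V2}. If $\varrho_j\to0^+$ slowly enough, then
\[
\big(\varrho_j^{-2k}F_j(\varrho_jt),\;c^{-1}\varrho_j^{-2k-1}E_j(\varrho_jt)\big)\longrightarrow(t^{2k},t^{2k+1}),
\]
and the rescaled intervals still shrink to $0$.

Next, change the derivative of the second component slightly at the points $t_i$, keeping the other interpolation data, so that the $L$ double points in (ii) become transversal. Property (ii) then persists under all small real perturbations. Finally, a generic pair of polynomials of degree at most $4L-1$ satisfies (i). Indeed, a non-immersive point, a self-tangency, and a triple point impose $2$, $3$, and $4$ conditions on $1$, $2$, and $3$ values of $t$, respectively. A generic small real perturbation therefore finishes the proof.
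\end{proof}

Fix such a map $\gamma$, with both approximations in Lemma \ref{lem:nodal} as good as needed below. For $|x|<1/2$, the equation $F(t)=x$ has $2k$ roots in the unit disc, counted with multiplicity. The function
\[
f(x,y)=\prod_{|t|<1,\;F(t)=x}\big(y-E(t)\big)
\]
is holomorphic, real on $\R^2$, and close to $y^{2k}-x^{2k+1}$. It is a reduced equation of the image of the unit disc over $|x|<1/2$. Let $d$ be the number of nodes of $\{f=0\}$ in the ball of radius $1/4$ in $\C^2$. They are all close to the origin, and they include the points $q_i=\gamma(s_i)$. We call the other $d-L$ nodes {\it extra}.

A real zero of $f$ either belongs to the arc $\Gamma=\gamma([-1,1])$ or is an {\it isolated node}, that is, an extra node with two complex conjugate preimages.

\subsection{Clean regions}\label{sec:clean}
Let $J_i$ be the set obtained from $[s_i,t_i]$ by removing the open intervals $(s_l,t_l)$ properly contained in it. The sets $J_i$ have disjoint interiors. Call the index $i$ {\it plain} if $F$ has no local maximum in $J_i$. Since $F'$ has at most $2k-1$ zeros in $[-1,1]$ and $F'(-1)<0<F'(1)$, the function $F$ has at most $k-1$ local maxima there. Thus at least $L-k+1$ indices are plain.

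By the signs of $F'$ in Lemma \ref{lem:nodal}(ii), a local maximum lies between any two disjoint intervals. So a plain index $i$ is of one of two types:
\begin{itemize}
\item $J_i=[s_i,t_i]$, and $F$ decreases and then increases on $J_i$;
\item $J_i=[s_i,s_l]\cup[t_l,t_i]$ for some $l$, and $F$ decreases on the first interval and increases on the second.
\end{itemize}
In both cases, $\gamma(J_i)$ consists of two graphs over the interval $F(J_i)$ with the same endpoints.

Call a plain index $i$ {\it clean} if $\gamma(J_i)$ contains no extra node and bounds a closed disc $R_i$ whose interior contains no zero of $f$. The {\it corners} of $R_i$ are $q_i$ and, for the second type, $q_l$.

\begin{lemma}\label{lem:clean}
There are at least $2L-d-k+1$ clean indices.
\end{lemma}

\begin{proof}
Let $i$ be plain, and suppose that $J_i$ contains at most one preimage of an extra node. Then the two graphs meet only at their endpoints, so they bound a disc $R_i$ lying over $F(J_i)$.

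The set $[-1,1]\setminus J_i$ consists of two or three intervals. Near both ends of each of them, $\gamma$ lies outside $R_i$. This holds near $\pm1$ because $R_i$ is close to the origin, near $s_i$ and $t_i$ because $F>F(s_i)$ there, and near $s_l$ and $t_l$ because $F<F(s_l)$ there. Hence the images of these intervals cross $\partial R_i$ an even number of times. Each crossing is transversal and is an extra node, so there is at most one crossing, and therefore none. It follows that $\gamma(J_i)$ contains no extra node and that the interior of $R_i$ is a connected component of $\R^2\setminus\Gamma$. Different indices give different components.

Consequently, if a plain index $i$ is not clean, then either $J_i$ contains at least two preimages of extra nodes, or the component bounded by $\gamma(J_i)$ contains an isolated node. Each extra node on $\Gamma$ has two preimages, and each preimage belongs to at most one $J_i$. Each isolated node lies in at most one component. So at most $d-L$ plain indices fail to be clean, and at least $(L-k+1)-(d-L)$ are clean.
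\end{proof}

\subsection{Proof of Theorem \ref{thmB}}\label{sec:pfB}
For each clean index $i$, let $\kappa_i\in\{\pm1\}$ be the sign of $f$ inside $R_i$. A node is a corner of at most two clean regions. If there are two, they occupy opposite quadrants at the node, so they have the same sign. We can therefore choose a real polynomial $g(x,y)$ that vanishes at none of the $d$ nodes and has sign $\kappa_i$ at the corners of each clean region $R_i$.

Let $\mathcal B\subset\C^3$ be the closed ball of radius $1/4$. For small $\eta>0$, the surface
\[
S=\{z^2=f(x,y)-\eta g(x,y)\}\cap\mathcal B
\]
is nonsingular. Indeed, $f-\eta g$ has exactly one critical point near each node $q$, and its critical value is $-\eta g(q)+O(\eta^2)\ne0$. So (M1) applies to $S$.

Near each of the $d$ nodes $q$, the surface $S$ contains a vanishing sphere $T_q$, with self-intersection $-2$. These spheres are pairwise disjoint.

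For clean $i$, the real set $\{\kappa_i(f-\eta g)\ge0\}$ has a component $R_i'$ close to $R_i$. It is a smooth disc, and by the choice of $g$ it is obtained by rounding off the corners of $R_i$ and moving its sides slightly. Clean regions meet only at corners, so the discs $R_i'$ are pairwise disjoint. The part of $S$ lying over $R_i'$ is a smooth sphere $S_i$, contained in $\R^2\times\R$ if $\kappa_i=1$ and in $\R^2\times\sqrt{-1}\,\R$ if $\kappa_i=-1$. It is totally real, so its self-intersection is $-\chi(S_i)=-2$.

The spheres $S_i$ and $T_q$ are disjoint unless $q$ is a corner of $R_i$. At a corner, use real Morse coordinates $(u,v)$ for $f-\eta g$ and put $w=\sqrt{\kappa_i}\,z$. The surface becomes $u^2-v^2-w^2=\eta'$ with $\eta'>0$. The sphere $T_q$ is the set where $u$ is real and $v,w$ are purely imaginary, while $S_i$ is locally one sheet of the real hyperboloid. They meet transversally at one point.

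Consider the graph whose vertices are all these spheres and whose edges are their intersection points. Every vertex has degree at most two. The graph has no cycle, since $S_i$ can only join $T_{q_i}$ to $T_{q_l}$ with $[s_l,t_l]\subsetneq[s_i,t_i]$, and $l$ determines $i$. Thus it is a disjoint union of paths. The intersection matrix of a path is tridiagonal, with $-2$ on the diagonal and $\pm1$ next to it, and such a matrix is negative definite.

By Lemma \ref{lem:clean}, the spheres therefore span a negative definite subspace of $H_2(S;\R)$ of dimension at least
\[
d+(2L-d-k+1)=2L-k+1.
\]
By (M2) and \eqref{index}, $2L-k+1\le3k^2-k$. This contradicts $L>(3k^2-1)/2$ and proves the upper bound. For $k=1$ and $k=2$, it equals $N(3)=1$ and $N(5)=5$, respectively.\qed

\section*{Appendix A: Crossing periodic orbits and wells}

\begin{proof}[Proof of Lemma \ref{lem:wells}]
Near the origin, the orbits of $Z^\pm$ are disjoint graphs over the $x$-axis, ordered by their ordinates at $x=0$. Hence the orbit of $Z^+$ through $(s,0)$ passes above $(x,0)$ if and only if $h^+(x)<h^+(s)$, and it passes through $(x,0)$ if and only if $h^+(x)=h^+(s)$. The same holds for $Z^-$ and $h^-$, with ``below'' in place of ``above''. By \eqref{hprime}, the arcs of $Z^\pm$ in $\pm y>0$ that meet $\Sigma$ transversally at both ends correspond exactly to the wells of $h^\pm$. Since $X^+X^-<0$, formula \eqref{hprime} also shows that $Y^+Y^->0$ at the endpoints of a common well. So a common well gives a crossing periodic orbit.

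Two distinct wells $(s,t)$ and $(s',t')$ of a function $h$ are nested or disjoint, and they share no endpoint. Indeed, $s<s'<t<t'$ would give $h(s')<h(t)<h(s')$. If $s=s'$ and $t<t'$, then $h(t)<h(s)=h(t)$, and the case $t=t'$ is symmetric. Finally, the signs of $h'$ exclude $t=s'$.

Now take a crossing periodic orbit. It meets $\Sigma$, because $X^\pm\ne0$. Reversing time if necessary, assume $X^+>0$. Starting at its leftmost point on $\Sigma$, the orbit runs through a well $(s_0,t_0)$ of $h^+$, a well $(s_1,t_0)$ of $h^-$, a well $(s_1,t_1)$ of $h^+$, and so on. If $s_1>s_0$, the nesting property gives successively $t_1<t_0$, $s_2>s_1$, and so forth, which contradicts periodicity. Hence $s_1=s_0$. This proves (a) and (c).

The derivative of the return map at the orbit is $(h^+)'(s)\,(h^-)'(t)/\big((h^+)'(t)\,(h^-)'(s)\big)$, which proves (b).
\end{proof}

\section*{Appendix B: Growth of the sequence $N(n)$}

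By \eqref{rec},
\[
N(n)\ge4N(\lfloor n/4\rfloor)+\tfrac52n-10\qquad\text{for } n\ge4.
\]
In particular, $N(2k)\ge5k-10>k$ for $k\ge3$, while $N(4)=3$. The inequality $N(2k+1)\ge N(2k)$ follows from $N(3)>N(2)$, $\theta_1<\theta_0$, and $\theta_3<\theta_2$.

Write $n=4^{J+\vartheta}$, where $J$ is an integer and $0\le\vartheta<1$. Iterating the inequality above $J$ times and using $4^j\lfloor n/4^j\rfloor\ge n-4^j$, we get
\[
N(n)\ge\sum_{j=0}^{J-1}\Big(\frac52n-\frac{25}2\,4^j\Big)\ge\frac52n\log_4n-n\Big(\frac52\vartheta+\frac{25}6\,4^{-\vartheta}\Big).
\]
The last bracket is convex in $\vartheta$ and is at most $25/6$ at $\vartheta=0$ and $\vartheta=1$. Therefore
\begin{equation}\label{Nn}
N(n)\ge\frac54\,n\log_2n-\frac{25}6\,n.
\end{equation}
For $n=2k$, the right-hand side equals $\frac52k\log_2k-\frac{35}6k$. This proves \eqref{growth}.

\end{document}
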